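\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{headtheorem}{Theorem}
\renewcommand{\theheadtheorem}{\Alph{headtheorem}}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{exmp}[subsection]{Example}
\newtheorem{notn}[subsection]{Notation}
\numberwithin{equation}{section}

\def\KK{{\mathbb{K}}}
\def\PP{{\mathbb{P}}}
\def\NN{{\mathbb{N}}}
\def\MM{{\mathbb{M}}}
\def\Oc{{\mathcal{O}}}
\def\Kc{{\mathcal{K}}}
\def\Sym{{\mathrm{Sym}}}
\def\bff{{\bm{f}}}
\def\bg{{\bm{g}}}
\def\bh{{\bm{h}}}
\def\bd{{\bm{d}}}
\def\bn{{\bm{n}}}
\def\bz{{\bm{z}}}
\def\bnu{{\bm{\nu}}}
\def\bmu{{\bm{\mu}}}

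\begin{document}

\title{Multilinear Systems, Fr\"oberg's Conjecture and Elimination Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Macaulay matrices of $r$ generic forms of degree $d$ in $n$ variables, in characteristic zero. In each degree we locate, up to an error $O(n^{d-1/2})$, a threshold for $r$ below which all syzygies are Koszul syzygies and above which the ideal contains every form. It follows that, for each $d$, Fr\"oberg's conjecture holds for all but a vanishing proportion of the values of $r$ as $n\to\infty$. We prove an analogous result for multihomogeneous systems. As a consequence, we determine the smallest Macaulay matrix that can be used to solve a generic system with many equations and prescribed roots.
\end{abstract}

\maketitle

\section{Introduction}

A classical way to eliminate variables from polynomial equations is to multiply them by all monomials of suitable degree and to treat the resulting equations as linear ones. The cost of this method is governed by the degree at which it starts to work, and much of elimination theory is devoted to lowering that degree. To be specific, let $\KK$ be an algebraically closed field of characteristic zero and let $f_1,\ldots,f_r$ be forms of degree $d\geq 2$ in $R=\KK[x_1,\ldots,x_n]$. Set $I=(f_1,\ldots,f_r)$ and $B=R/I$. The Macaulay matrix $\MM_t$ is the matrix of the map
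$$R_{t-d}^{\,r}\to R_t,\qquad (g_1,\ldots,g_r)\mapsto \textstyle\sum_i g_if_i,$$
so that its corank is $\dim B_t$. Lazard \cite{Laz} proved that if the system has finitely many projective roots, then this corank counts them for all $t>n(d-1)$. This is called the \emph{drop-of-rank property} by Bus\'e, Chardin and Nemati \cite{BCN}. They show that it is retained in somewhat lower degrees when Sylvester forms are added to the matrix, also in the multigraded setting; see \cite{BC} for toric and overdetermined systems.

When there are many more equations than variables, a much larger gain is expected with no extra columns at all. Fr\"oberg \cite{Fro} conjectured in 1985 that for generic forms
\begin{equation}\label{eq:Froberg}
\sum_{t\geq 0}(\dim B_t)\,z^t=\left[\frac{(1-z^d)^r}{(1-z)^n}\right]_+ ,
\end{equation}
where the brackets delete the first nonpositive term and all later ones. For $r\geq n$, the number $\dim B_t$ is also the rank, over the universal ring of coefficients, of the module of inertia forms of degree $t$ modulo the trivial ones. The usual complexity estimates for solving generic overdetermined systems rest on \eqref{eq:Froberg}; see \cite{CKPS,Diem,BFSY}.

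The conjecture is known for $r\leq n$ and for $n\leq 2$ \cite{Fro}, for $n=3$ \cite{Anick} and for $r=n+1$ \cite{Stanley}. For general $n$ and $r$ the progress has been degree by degree. Hochster and Laksov \cite{HL} settled degree $d+1$, and further low degrees were treated in \cite{Aubry,MM,Nen}. Boij, Dannetun and Lundqvist \cite{BDL} recently settled degree $d+2$ for $d>2$, and the degrees up to $2d-1$ when $n$ is large. These low degrees are those in which the Koszul syzygies $f_if_j=f_jf_i$ do not yet occur. In higher degrees, the order of magnitude of the number of equations needed to refute a random system is studied in \cite{HK}. We know of no result that locates the transition in a degree $t>2d$ for large $n$.

\medskip

The purpose of this paper is to locate it in all degrees. For $t\geq d$, let $\rho_t$ be the smallest positive root of
$$P_t(x)=\sum_{0\leq j\leq t/d}\frac{(-x)^j}{j!\,(t-dj)!}.$$
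The sequence $\rho_t$ decreases, and $\rho_t\sim\gamma_d\,t^{1-d}$ with $\gamma_d=(d-1)^{d-1}/d^{d+1}$ (Lemma \ref{lem:rho}). We call a system \emph{$t$-regular} if its Koszul complex is acyclic in all degrees at most $t$. In that case \eqref{eq:Froberg} holds in these degrees.

\begin{headtheorem}\label{thm:A}
For every $d\geq 2$ there is a constant $C$ such that the following holds for all $n$, all $t\geq d$, and $r$ generic forms of degree $d$ in $n$ variables.
\begin{enumerate}
\item If $r\leq \rho_tn^d-Cn^{d-1/2}$, then the forms are $t$-regular.
\item If $r\geq \rho_tn^d+Cn^{d-1/2}$, then $B_t=0$.
\end{enumerate}
\end{headtheorem}

\noindent Thus Fr\"oberg's conjecture holds, in all degrees, whenever $r$ stays away from the numbers $\rho_tn^d$. Among the $\binom{n+d-1}{d}$ possible values of $r$, only $O(n^{d-(d-1)/2d})$ are left undecided (Corollary \ref{cor:Froberg}). We also obtain the degree at which the ideal fills the ring.

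\begin{headtheorem}\label{thm:B}
Fix $d\geq2$. Assume that $r/n\to\infty$ and $r/n^d\to 0$, and set $\tau=(\gamma_dn^d/r)^{1/(d-1)}$. For generic forms, the least $t$ such that $B_t=0$ is at most $(1+o(1))\tau$. If moreover $r/n^{d-1/2}\to\infty$, then it equals $(1+o(1))\tau$, and \eqref{eq:Froberg} holds up to degree $(1-o(1))\tau$.
\end{headtheorem}

\noindent For quadrics $\tau=n^2/(8r)$, the value found in \cite{BFSY} under the assumption that \eqref{eq:Froberg} is true.

Our method is multigraded by nature and applies to mixed degrees and to products of projective spaces, for which analogues of \eqref{eq:Froberg} are discussed in \cite{FL}. For $\bnu\in\NN^s$ and nonnegative numbers $p=(p_\bd)$ indexed by the degrees $0\neq\bd\leq\bnu$, let $Z_\bnu(p)/\bnu!$ be the coefficient of $\bz^\bnu$ in
$$\exp\Big(z_1+\cdots+z_s-\sum_\bd p_\bd\,\bz^\bd/\bd!\Big).$$
Let $\lambda_\bnu(p)\in(0,\infty]$ be the smallest positive root of $\lambda\mapsto Z_\bnu(\lambda p)$.

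\begin{headtheorem}\label{thm:C}
Consider $r_\bd$ generic forms of each degree $\bd\leq\bnu$ on $\PP^{n_1-1}\times\cdots\times\PP^{n_s-1}$. Assume that all the $n_j$ tend to infinity and that $\bd!\,r_\bd/\bn^\bd\to p_\bd$. If $\lambda_\bnu(p)>1$, then the system is eventually $\bnu$-regular. If $\lambda_\bnu(p)<1$, then eventually $B_\bnu=0$.
\end{headtheorem}

We do not prove the full conjecture. The windows around the thresholds remain open, as does the exact Hilbert function for $r=O(n^{d-1/2})$.

The proof has two steps. In Section \ref{sec:multilinear} we treat multilinear systems in multilinear degrees. The induction used there is due to He, Li, Sun and Zhang \cite{HLSZ}, who proved a conjecture from \cite{SMLM} on the tightness of Shearer's bound \cite{Shearer} for the quantum Lov\'asz local lemma. We give a homological and quantitative version of it. A symmetric power is not multilinear, since all its factors are subject to the \emph{same} equations. The main new step, in Section \ref{sec:curve}, removes this obstacle. We take the variables to be sections of a vector bundle on $\PP^1$, so that the Koszul complex comes from a complex of sheaves on $(\PP^1)^t$. At distinct points the factors satisfy independent equations, and the diagonals are controlled by the acyclicity lemma. The use of products of curves to study Koszul complexes has precedents in \cite{Green,Voisin}. The three theorems are proved in Section \ref{sec:proofs}. In Section \ref{sec:matrices} we apply them to elimination matrices and give two examples.

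\section{Preliminaries: regularity and matching polynomials}

\begin{notn}
Let $V_1,\ldots,V_s$ be vector spaces of dimensions $n_1,\ldots,n_s$. The ring $R=\Sym(V_1\oplus\cdots\oplus V_s)$ is graded by $\NN^s$, which is ordered componentwise. We write $|\bd|=\sum d_j$, $\bd!=\prod d_j!$ and $\bn^\bd=\prod n_j^{d_j}$. A \emph{system} $\bff$ is a finite sequence of multihomogeneous forms $f_i$ of nonzero degrees $\bd_i$. Its Koszul complex is $K_\bullet(\bff)$, and $B=R/(\bff)$. A property holds for \emph{generic} forms if it holds on a dense open subset of the space of coefficients.
\end{notn}

\subsection{Truncated regular sequences}
A system is \emph{$\bnu$-regular} if $H_i(K_\bullet(\bff))_\bmu=0$ for all $i>0$ and all $\bmu\leq\bnu$. This condition, like the condition $B_\bnu=0$, is open and does not depend on the order of the forms. To prove either one for generic forms it is therefore enough to exhibit one example.

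\begin{lem}\label{lem:regular}
Let $\bff=(f_1,\ldots,f_r)$ be $\bnu$-regular and set $B^{(j)}=R/(f_1,\ldots,f_j)$.
\begin{enumerate}
\item Every subsystem is $\bnu$-regular, and $f_j:B^{(j-1)}_{\bmu-\bd_j}\to B^{(j-1)}_\bmu$ is injective for all $j$ and all $\bmu\leq\bnu$. The system remains $\bnu$-regular when variables are adjoined.
\item For $\bmu\leq\bnu$, $\dim B_\bmu$ is the coefficient of $\bz^\bmu$ in $\prod_i(1-\bz^{\bd_i})/\prod_j(1-z_j)^{n_j}$.
\item If $s=1$, all forms have degree $d$ and $\bnu=t\geq d$, then $\dim B^{(j)}_t\geq r-j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\bff'$ omit the last form. For $i>0$ and $\bmu\leq\bnu$, the long exact sequence of Koszul homology shows that $H_i(K_\bullet(\bff'))_{\bmu-\bd_r}$ surjects onto $H_i(K_\bullet(\bff'))_\bmu$. So these spaces vanish, by induction on $\bmu$, and the same sequence gives the injectivity of $f_r$. Adjoining variables is a free extension. This proves (1), and (2) follows by taking Euler characteristics. For (3), write $t-d=id+e$ with $0\leq e<d$. Multiplication by $f_j^i$ embeds $R_e$ in $B^{(j-1)}_{t-d}$, which is therefore nonzero. Hence $\dim B^{(j)}_t<\dim B^{(j-1)}_t$ for every $j$.
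\end{proof}

\subsection{Matching polynomials}
Let $T$ be a finite set, with a weight $p_\sigma\geq0$ on each nonempty subset $\sigma$. For $S\subset T$ define
$$Z_S(p)=\sum_{\{\sigma_1,\ldots,\sigma_j\}}(-1)^jp_{\sigma_1}\cdots p_{\sigma_j},$$
where the sum runs over all families of pairwise disjoint nonempty subsets of $S$. For $a\in S$ we have
\begin{equation}\label{eq:rec}
Z_S=Z_{S\setminus a}-\sum_{a\in\sigma\subset S}p_\sigma Z_{S\setminus\sigma}.
\end{equation}

\begin{defn}
The weights $p$ are \emph{admissible} on $T$ if $Z_S(p)>0$ for all $S\subset T$.
\end{defn}

The next lemma is standard; see \cite{Shearer,SS}.

\begin{lem}\label{lem:path}
If $Z_S(p)\geq0$ for all $S\subset T$, then $Z_S(p)\geq Z_{S'}(p)$ whenever $S\subset S'\subset T$. If a continuous path of weights starts at an admissible point and $Z_T>0$ along it, then all its points are admissible.
\end{lem}

\begin{proof}
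The first claim follows from \eqref{eq:rec}. At a first non-admissible point of the path all the $Z_S$ would be nonnegative, hence at least $Z_T>0$. This is a contradiction.
\end{proof}

A \emph{colored set} of degree $\bnu\in\NN^s$ is a set with $\nu_j$ elements of color $j$ for each $j$. Given numbers $p_\bd$, we put $p_\sigma=p_{\deg\sigma}$. Then $Z_T$ is the polynomial $Z_\bnu$ of the introduction. By Lemma \ref{lem:path}, $\lambda p$ is admissible for $0\leq\lambda<\lambda_\bnu(p)$. If $s=1$ and the only nonzero weight is $p=p_d$, then $Z_t=t!\,P_t(p/d!)$ and \eqref{eq:rec} reads
\begin{equation}\label{eq:rec1}
Z_t=Z_{t-1}-p\binom{t-1}{d-1}Z_{t-d},\qquad Z_0=\cdots=Z_{d-1}=1.
\end{equation}

\begin{lem}\label{lem:rho}
For $t\geq d\geq2$ the root $\rho_t$ exists and $d!\rho_t\binom{t-1}{d-1}\leq1$. Moreover $\rho_{t+1}<\rho_t$, $P_{t+1}(\rho_t)<0$, and $\rho_t\sim\gamma_dt^{1-d}$ as $t\to\infty$.
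\end{lem}

\begin{proof}
If $p$ is admissible on $t$ elements, then $Z_{t-d}\geq Z_{t-1}$, so \eqref{eq:rec1} gives $p\binom{t-1}{d-1}<1$. This proves the first claim. At $p=d!\rho_t$ all of $Z_0,\ldots,Z_t$ are nonnegative. If $i$ is the first index with $Z_i=0$, then $Z_{i+1}<0$ by \eqref{eq:rec1}. So $i=t$ and $P_{t+1}(\rho_t)<0$, whence $\rho_{t+1}<\rho_t$.

Let $c=(d-1)^{d-1}/d^d$, the maximum of $\beta^{d-1}(1-\beta)$ on $[0,1]$. It remains to show that $d!\rho_t\binom{t-1}{d-1}\to c$. If $p\binom{t-1}{d-1}\leq c$, then \eqref{eq:rec1} gives $Z_i\geq(1-1/d)Z_{i-1}>0$ for all $i\leq t$ by induction, so $p<d!\rho_t$.

Conversely, fix $\epsilon>0$ and suppose that $p$ is admissible with $p\binom{t-1}{d-1}=c+2\epsilon$. Fix $L$. For large $t$ and $t-L\leq i\leq t$, the ratios $y_i=Z_i/Z_{i-1}\in(0,1]$ satisfy
$$y_i\leq1-\frac{c+\epsilon}{y_{i-1}\cdots y_{i-d+1}}.$$
If $d-1$ consecutive ratios are at most $\beta\leq1$, then the next one is at most $1-(c+\epsilon)\beta^{1-d}\leq\beta-\epsilon$. So the upper bound drops by $\epsilon$ every $d-1$ steps, which is impossible if $L$ is large enough.
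\end{proof}

\section{Multilinear systems}\label{sec:multilinear}

In this section $T$ is a finite set and $W_a$, for $a\in T$, are vector spaces of dimension at least $w\geq1$. The ring $\Sym(\oplus_aW_a)$ is graded by $\NN^T$. We identify a subset $\sigma\subset T$ with its indicator vector, so that the forms of degree $\sigma$ are the elements of $W_\sigma=\otimes_{a\in\sigma}W_a$.

\begin{prop}\label{prop:multilinear}
Consider a generic system with $r_\sigma$ forms of degree $\sigma$, for each nonempty $\sigma\subset T$.
\begin{enumerate}
\item If $p$ is admissible and $r_\sigma\leq(p_\sigma-2|\sigma|/w)\dim W_\sigma$ whenever $r_\sigma>0$, then the system is $T$-regular.
\item If $p$ is not admissible and $r_\sigma\geq(p_\sigma+2|\sigma|/w)\dim W_\sigma$ whenever $p_\sigma>0$, then $B_T=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $|T|$, the empty set being trivial. In (1) it is then enough to treat the degree $T$. In (2) we may assume that $p$ is admissible on every proper subset $S$, since otherwise $B_S=0$ and hence $B_T=0$. So $Z_T\leq0$ in that case.

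Fix $a\in T$ and a basis $X$ of $W_a$. For $\sigma\ni a$ set
$$c_\sigma=\frac{Z_{T\setminus a}}{Z_{T\setminus\sigma}},\qquad \theta_\sigma=\frac{p_\sigma}{c_\sigma},\qquad D_\sigma=\dim W_{\sigma\setminus a},\qquad \alpha_\sigma=\frac{2|\sigma|-1}{w}.$$
By Lemma \ref{lem:path} and \eqref{eq:rec},
$$0<c_\sigma\leq1\qquad\text{and}\qquad \sum_{\sigma\ni a}\theta_\sigma=1-Z_T/Z_{T\setminus a}.$$
If $|\sigma|\geq2$, raising the weight of $\sigma\setminus a$ by $c$ replaces $Z_{T\setminus a}$ by $(c_\sigma-c)Z_{T\setminus\sigma}$. By Lemma \ref{lem:path}, the new weights are admissible on $T\setminus a$ if $c<c_\sigma$. They are not admissible if $c=c_\sigma$.

We build systems of the following shape. The forms whose degree does not contain $a$ are generic, and we denote them by $\bg$. We choose disjoint subsets $X_\sigma\subset X$, indexed by $\sigma\ni a$. For each $x\in X_\sigma$ we choose a sequence $\bh_x$ of generic forms of degree $\sigma\setminus a$, and we put the products $xh$, $h\in\bh_x$, in the system. For $\sigma=\{a\}$ the sequence $\bh_x$ is empty or equal to $(1)$. For $x$ outside all the $X_\sigma$ it is empty. In degree $T$ exactly one element of $X$ occurs in each term of the Koszul complex, so
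\begin{equation}\label{eq:split}
K_\bullet(\bff)_T\simeq\bigoplus_{x\in X}K_\bullet(\bg,\bh_x)_{T\setminus a}.
\end{equation}
The summands with $\bh_x=(1)$ are exact. The induction hypothesis will apply to all other summands simultaneously, since it imposes finitely many dense open conditions.

(1) Here $\sum\theta_\sigma<1$. Choose $c'_\sigma<c_\sigma$ so close to $c_\sigma$ that the numbers $\theta'_\sigma=p_\sigma/c'_\sigma$ still have sum at most $1$. Take $|X_\sigma|=\lfloor\theta'_\sigma|X|\rfloor$. For $\sigma=\{a\}$ we have $|X_\sigma|\geq r_\sigma$, which leaves room for $r_\sigma$ forms. Let $|\sigma|\geq2$ and $r_\sigma>0$. We allow each $\bh_x$, $x\in X_\sigma$, to have at most $\lfloor(c'_\sigma-2(|\sigma|-1)/w)D_\sigma\rfloor$ elements. Both $\theta'_\sigma$ and $c'_\sigma$ lie in $[p_\sigma,1]$, and $p_\sigma>2|\sigma|/w$. So the number of available places is at least
$$(\theta'_\sigma-1/w)(c'_\sigma-\alpha_\sigma)\,|X|D_\sigma\geq(p_\sigma-2|\sigma|/w)\dim W_\sigma\geq r_\sigma,$$
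and we fill exactly $r_\sigma$ of them. The system $(\bg,\bh_x)$ satisfies the hypothesis of (1) on $T\setminus a$, with the weight of $\sigma\setminus a$ raised by $c'_\sigma$. Hence \eqref{eq:split} is acyclic.

(2) Here $\sum\theta_\sigma\geq1$. So we can partition $X$ into sets $X_\sigma$ with $|X_\sigma|\leq\lceil\theta_\sigma|X|\rceil$. For $x\in X_{\{a\}}$ take $\bh_x=(1)$. For $|\sigma|\geq2$ and $x\in X_\sigma$, let $\bh_x$ have $\lceil(c_\sigma+2(|\sigma|-1)/w)D_\sigma\rceil$ elements. By induction every summand of \eqref{eq:split} has $H_0=0$. Put $\xi=|X_\sigma|/|X|$, so that $\xi\leq\min(1,\theta_\sigma+1/w)$. The number of forms of degree $\sigma$ that we used is at most
$$\xi(c_\sigma+\alpha_\sigma)\dim W_\sigma\leq(p_\sigma+2|\sigma|/w)\dim W_\sigma,$$
and it is zero if $p_\sigma=0$. Adding forms preserves $B_T=0$.
\end{proof}

We will need to know that, with a little room to spare, regularity fails only in high codimension.

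\begin{lem}\label{lem:codim}
Let $t\geq0$. Suppose that there is a $T$-regular system with $r_\sigma+t$ forms of degree $\sigma$ for each $\sigma$ such that $r_\sigma>0$. Then the systems that are not $T$-regular form a closed subset of codimension greater than $t$ in $\prod_\sigma W_\sigma^{r_\sigma}$.
\end{lem}

\begin{proof}
The forms of the given system are linearly independent. Let $E_\sigma\subset W_\sigma$ be the span of those of degree $\sigma$, and let $\Lambda=\prod E_\sigma^{r_\sigma}$. A point of $\Lambda$ whose forms are linearly independent is a subsystem of the given one after a change of basis, so it is $T$-regular by Lemma \ref{lem:regular}. The other points of $\Lambda$ form a subset of codimension $t+1$. Each component $\Sigma$ of the non-regular locus is a cone, so it meets the linear space $\Lambda$. Therefore $\operatorname{codim}\Sigma\geq\operatorname{codim}_\Lambda(\Sigma\cap\Lambda)\geq t+1$.
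\end{proof}

\section{From multilinear to multihomogeneous systems}\label{sec:curve}

We now pass to arbitrary degrees. The following theorem is the core of the paper.

\begin{thm}\label{thm:core}
Let $\bnu\in\NN^s$ and $t=|\bnu|\geq1$, and let $p=(p_\bd)$ be admissible on a colored set of degree $\bnu$. Let $m\geq t$ and $w_j\geq w\geq1$ be integers with $n_j\geq mw_j$. For $0\neq\bd\leq\bnu$, let $u_\bd\geq0$ be an integer such that
$$\bd!\,u_\bd+t\leq(p_\bd-2|\bd|/w)\,w_1^{d_1}\cdots w_s^{d_s}\qquad\text{whenever }u_\bd>0.$$
Then a generic system with at most $u_\bd(m-t+1)^{|\bd|}$ forms of each degree $\bd$ is $\bnu$-regular.
\end{thm}

\begin{proof}
By Lemma \ref{lem:regular} we may assume that $n_j=mw_j$ and that there are exactly $u_\bd(m-t+1)^{|\bd|}$ forms of degree $\bd$. Write
$$V_j=W_j\otimes H^0(\PP^1,\Oc(m-1)),\qquad \dim W_j=w_j.$$
For an element $a$ of color $j$ in a colored set, put $W_a=W_j$ and $V_a=V_j$. Define $W_\sigma$ and $V_\sigma$ as the corresponding tensor products.

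\smallskip
\emph{The system.} For each $\bd$, fix a colored set $[\bd]$ of degree $\bd$ and choose sections
$$\Phi_{\bd,1},\ldots,\Phi_{\bd,u_\bd}\in W_{[\bd]}\otimes H^0\big((\PP^1)^{[\bd]},\Oc(t-1,\ldots,t-1)\big).$$
Multiplication by these sections, followed by multiplication in $R$, gives linear maps
$$E_\bd:=\KK^{u_\bd}\otimes H^0\big((\PP^1)^{[\bd]},\Oc(m-t,\ldots,m-t)\big)\longrightarrow V_{[\bd]}\longrightarrow R_\bd.$$
The images of bases of the $E_\bd$ form a system $\bff$ with the required number of forms. We show that $\bff$ is $\bnu$-regular when $\Phi$ is generic.

\smallskip
\emph{Step 1: distinct points.} Let $T$ be a colored set of degree $\bmu\leq\bnu$ and let $y\in Y:=(\PP^1)^T$. Trivialize $\Oc(1)$ at the points $y_a$. Each color-preserving injection $\iota:[\bd]\to T$ and each $l\leq u_\bd$ give a multilinear form $\Phi_{\bd,l}(y\circ\iota)\in W_{\operatorname{im}\iota}$. These forms constitute a system $\Phi(y)$ in $\Sym(\oplus_{a\in T}W_a)$, with $\bd!\,u_\bd$ forms of degree $\sigma$ for each subset $\sigma$ of degree $\bd$.

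Assume that the $y_a$ are distinct. Sections of $\Oc(t-1)$ take arbitrary values at $t$ distinct points, so the linear map $\Phi\mapsto\Phi(y)$ is surjective. By Proposition \ref{prop:multilinear}(1) and Lemma \ref{lem:codim}, the set of $\Phi$ such that $\Phi(y)$ is not $T$-regular has codimension greater than $t$. Since $\dim Y\leq t$, a generic $\Phi$ avoids all these sets. We fix $\Phi$ such that, for every $T$ of degree at most $\bnu$ and every $y$ with distinct coordinates, $\Phi(y)$ is $T$-regular.

\smallskip
\emph{Step 2: the diagonals.} For arbitrary $y\in Y$, let $c(y)$ be $|T|$ minus the number of distinct points among the $y_a$. We claim that
\begin{equation}\label{eq:amplitude}
H_i\big(K_\bullet(\Phi(y))\big)_T=0\qquad\text{for } i>c(y).
\end{equation}
Choose $S\subset T$ with $|T\setminus S|=c(y)$ on which the $y_a$ are distinct. Split $\Phi(y)$ into the forms $\bg$ whose degree is contained in $S$ and the remaining forms $\bh$. Filter $K_\bullet(\bg,\bh)_T$ by the exterior degree in $\bh$. The forms occurring in one term have disjoint degrees, so at most $c(y)$ of them belong to $\bh$. Hence each graded piece is a direct sum of complexes $K_\bullet(\bg)_{S'}$ with $S'\subset S$, tensored with vector spaces and shifted by at most $c(y)$. These complexes are acyclic by Step 1, and \eqref{eq:amplitude} follows.

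\smallskip
\emph{Step 3: a complex of sheaves.} The complexes $K_\bullet(\Phi(y))_T$ are the fibers of a complex $\Kc_\bullet$ of vector bundles on $Y$. Explicitly, $\Kc_i$ has one summand for each set of $i$ pairs $(\iota,l)$ such that the injections have disjoint images. If $\sigma$ is the union of these images, the summand is
$$W_{T\setminus\sigma}\otimes\Oc\big((e_a)_{a\in T}\big),\qquad e_a=\begin{cases}m-t&\text{if }a\in\sigma,\\ m-1&\text{if }a\notin\sigma.\end{cases}$$
The differential is the Koszul differential, given by multiplication by the sections $\Phi_{\bd,l}$.

We claim that $\Kc_\bullet$ is acyclic. If not, let $\eta$ be the generic point of a component of the support of its higher homology, and let $e$ be the codimension of this component. The locus $\{c(y)>e\}$ has codimension greater than $e$. So by \eqref{eq:amplitude} the fiber at $\eta$ has no homology in degrees greater than $e$. Therefore, over the regular local ring $\Oc_{Y,\eta}$ of dimension $e$, the complex $\Kc_\bullet$ is homotopy equivalent to a free complex of length at most $e$. Its higher homology has finite length. The acyclicity lemma \cite[Lemme I.1.8]{PS} says that a free complex of length at most the depth of the ring, with higher homology of finite length, is acyclic. This is a contradiction.

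As $m\geq t$, the bundles $\Kc_i$ have no higher cohomology. Hence $H^0(Y,\Kc_\bullet)$ is acyclic as well.

\smallskip
\emph{Step 4: symmetrization.} We have
$$H^0(Y,\Kc_i)=\bigoplus_{\{\iota_1,\ldots,\iota_i\}}E_{\bd_1}\otimes\cdots\otimes E_{\bd_i}\otimes V_{T\setminus\sigma},$$
where the injections $\iota_k:[\bd_k]\to T$ have disjoint images with union $\sigma$. The group $G$ of color-preserving permutations of $T$ acts on this complex, with the usual sign when the $\iota_k$ are reordered. An orbit of summands is determined by the number $i_\bd$ of injections of each degree $\bd$. The stabilizer of a summand permutes the injections of equal degree, and it permutes $T\setminus\sigma$. Thus the coinvariants of this orbit are
$$\Big(\bigotimes_\bd{\textstyle\bigwedge^{i_\bd}}E_\bd\Big)\otimes R_{\bmu-\sum i_\bd\bd}.$$
The differential inserts the image of an element of $E_\bd$ into the tensor factors indexed by $\operatorname{im}\iota$. On coinvariants it becomes multiplication by the corresponding form of $\bff$. So $H^0(Y,\Kc_\bullet)_G\simeq K_\bullet(\bff)_\bmu$. Taking coinvariants is exact in characteristic zero, hence $K_\bullet(\bff)_\bmu$ is acyclic for every $\bmu\leq\bnu$.
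\end{proof}

\section{Hilbert functions of generic systems}\label{sec:proofs}

\subsection{The single graded case}
In this part $d\geq2$ is fixed, and all implied constants depend only on $d$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
(1) Put $m=w=\lfloor\sqrt n\rfloor$. Lemma \ref{lem:rho} gives $d!\rho_t\leq d/t$. If $t>m$, then $\rho_tn^d=O(n^{d-1/2})$ and the claim is empty for large $C$. Otherwise apply Theorem \ref{thm:core} with $p_d=d!x$, where $x<\rho_t$. As $t\leq w$, we can choose $u_d\geq xw^d-O(w^{d-1})$. Also $(m-t+1)^d\geq m^d(1-dt/m)$ and $xt=O(1)$. Hence
$$u_d(m-t+1)^d\geq x(mw)^d-O\big((mw)^d/m\big)\geq xn^d-O(n^{d-1/2}).$$
Letting $x$ tend to $\rho_t$ proves the claim.

(2) Split the variables into $M=\lfloor\sqrt n\rfloor$ blocks. They span spaces $W_1,\ldots,W_M$ of dimension $w$ or $w+1$, where $w=\lfloor n/M\rfloor$. We take two kinds of forms.

First, we take all monomials of degree $d$ that have two factors, equal or not, in the same block. There are at most $M(w+1)^2n^{d-2}=O(n^{d-1/2})$ of them. Modulo these monomials, $R_t$ is the direct sum of the spaces $W_T$, where $T$ runs over the sets of $t$ blocks.

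Second, for each set $\sigma$ of $d$ blocks we take $\lceil(d!\rho_t+2d/w)\dim W_\sigma\rceil$ generic forms in $W_\sigma$. The weight $d!\rho_t$ is not admissible on $t$ elements. By Proposition \ref{prop:multilinear}(2), every $W_T$ lies in the ideal, so $B_t=0$. Since $\sum_\sigma\dim W_\sigma\leq n^d/d!$, the number of forms of the second kind is at most $\rho_tn^d+O(n^{d-1/2})+M^d$. Finally $M^d\leq n^{d-1/2}$.
\end{proof}

\begin{cor}\label{cor:Froberg}
Let $C$ be as in Theorem \ref{thm:A}.
\begin{enumerate}
\item If $|r-\rho_tn^d|\geq Cn^{d-1/2}$ for all $t\geq d$, then \eqref{eq:Froberg} holds.
\item The number of values of $r$ for which \eqref{eq:Froberg} fails is $O(n^{d-(d-1)/2d})$.
\item If $r/n^d\to\rho_t$, then for large $n$ the equality \eqref{eq:Froberg} holds in all degrees other than $t$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $b_i$ be the coefficient of $z^i$ in $(1-z^d)^r/(1-z)^n$.

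(1) Let $t\geq d$ be the least integer such that $\rho_tn^d<r$. By Theorem \ref{thm:A} the system is $(t-1)$-regular, which is automatic if $t=d$, and $B_t=0$. So $\dim B_i=b_i$ for $i<t$, and it remains to see that $b_t\leq0$. In the notation of Lemma \ref{lem:regular},
$$\dim B^{(j)}_t\geq\dim B^{(j-1)}_t-\dim B^{(j-1)}_{t-d}.$$
The last term has its expected value, because subsystems are $(t-1)$-regular. Summing over $j$ gives $0=\dim B_t\geq b_t$.

(2) Let $t_0=d+\lceil n^{1/2d}\rceil$. If $r$ is not covered by (1), then either $r$ lies in the window around $\rho_tn^d$ for some $t\leq t_0$, or $r\leq\rho_{t_0}n^d+Cn^{d-1/2}$. There are $O(t_0n^{d-1/2}+t_0^{1-d}n^d)$ such values.

(3) By Lemma \ref{lem:rho} and Theorem \ref{thm:A}, the system is $(t-1)$-regular and $B_{t+1}=0$. Moreover $b_{t+1}/n^{t+1}\to P_{t+1}(\rho_t)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The assumptions give $\tau\to\infty$ and $\tau/n\to0$. Fix $\epsilon>0$ and an integer $e\geq d$ such that $\rho_e<(1+\epsilon)\gamma_de^{1-d}$. Split the variables into $g=\lceil(1+\epsilon)\tau/e\rceil$ groups of almost equal size $n'\sim n/g$. Give each group $r'=\lfloor r/g\rfloor$ generic forms in its own variables. Then $n'\to\infty$ and
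$$\frac{r'}{n'^{\,d}}\sim\gamma_d\Big(\frac g\tau\Big)^{d-1}\longrightarrow(1+\epsilon)^{d-1}\gamma_de^{1-d}>\rho_e.$$
By Theorem \ref{thm:A}(2) the quotient ring of each group vanishes in degree $e$. Their tensor product therefore vanishes in degree $ge\sim(1+\epsilon)\tau$. This proves the upper bound.

Now assume that $r/n^{d-1/2}\to\infty$ and put $t=\lfloor(1-\epsilon)\tau\rfloor$. By Lemma \ref{lem:rho}, $\rho_tn^d\sim(1-\epsilon)^{1-d}r$. So for large $n$, Theorem \ref{thm:A}(1) shows that $r+1$ generic forms are $t$-regular. Hence \eqref{eq:Froberg} holds up to degree $t$, and $B_t\neq0$ by Lemma \ref{lem:regular}(3).
\end{proof}

\subsection{The multigraded case}
The vanishing argument used above does not apply to bilinear forms, for instance, because no such form is divisible by two variables from the same block. We use a Borel-fixed degeneration instead.

\begin{proof}[Proof of Theorem \ref{thm:C}]
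Set $t=|\bnu|$. If $\lambda_\bnu(p)>1$, then $p$ is admissible, and so is some $p'$ with $p'_\bd>p_\bd$ for all $\bd$. Apply Theorem \ref{thm:core} to $p'$, with $m=\lfloor\sqrt{\min_jn_j}\rfloor$ and $w_j=\lfloor n_j/m\rfloor$. It allows $(p'_\bd+o(1))\bn^\bd/\bd!$ forms of degree $\bd$, which proves the first claim.

Assume that $\lambda_0:=\lambda_\bnu(p)<1$. If a color $j$ occurs in no $\bd$ with $p_\bd>0$, we may replace $\nu_j$ by $0$. Indeed, this does not change $Z_\bnu$, and vanishing in the smaller degree implies vanishing in degree $\bnu$. So we may discard such colors and choose, for each $j$, a degree $\bd^{(j)}\leq\bnu$ with $p_{\bd^{(j)}}>0$ and $d^{(j)}_j\geq1$.

Fix a small $\theta>0$, and choose $\lambda<\lambda_0$ such that $Z_\bnu(\lambda p)<\theta^t$. Let $I$ be generated by $\lfloor\lambda p_\bd\bn^\bd/\bd!\rfloor$ generic forms of each degree $\bd$. By the first claim and Lemma \ref{lem:regular}(2), for large $n_j$ we have
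\begin{equation}\label{eq:small}
\dim R_\bnu/I_\bnu=(Z_\bnu(\lambda p)+o(1))\,\bn^\bnu/\bnu!<\theta^t\,\bn^\bnu/\bnu!.
\end{equation}
By Borel's fixed point theorem, the closure of the orbit of $I_\bnu$ under $\prod_j\mathrm{GL}(V_j)$ in the Grassmannian contains a Borel-fixed subspace $U$. It is spanned by monomials. In characteristic zero, the set of monomials outside $U$ is closed under replacing a variable by a later one of the same color.

Call the last $\lceil\theta n_j\rceil$ variables of each color \emph{late}. There are at least $\theta^t\bn^\bnu/\bnu!$ monomials of degree $\bnu$ in the late variables. If some monomial outside $U$ had no late factor, then all of these would lie outside $U$, contrary to \eqref{eq:small}. So every monomial outside $U$ has a late factor.

Let $J$ be generated, for all $j$, by the monomials of degree $\bd^{(j)}$ that are divisible by a late variable of color $j$. Then $U+J_\bnu=R_\bnu$. This is an open condition, so $I'_\bnu+J_\bnu=R_\bnu$ for some translate $I'$ of $I$. The ideal $I'+J$ has at most $(\lambda_0p_\bd/\bd!+2s\theta)\bn^\bd$ generators of degree $\bd$, and none if $p_\bd=0$. This number is at most $r_\bd$ if $\theta$ is small enough and the $n_j$ are large.
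\end{proof}

\section{Application to elimination matrices}\label{sec:matrices}

We return to the drop-of-rank property. Generic overdetermined systems have no roots, so the natural objects here are generic systems with prescribed roots. For them, the thresholds of Theorem \ref{thm:A} decide which Macaulay matrices can be used.

\begin{prop}\label{prop:drop}
Let $t\geq d\geq2$ and let $C$ be as in Theorem \ref{thm:A}. Fix $\kappa\leq\sqrt n$ linearly independent points of $\PP^{n-1}$, where $n\geq2$. Let $f_1,\ldots,f_r$ be generic among the forms of degree $d$ that vanish at these points.
\begin{enumerate}
\item If $r\geq\rho_tn^d+(C+1)n^{d-1/2}$, then the corank of $\MM_t$ is $\kappa$. So $I_t$ consists of all forms of degree $t$ vanishing at the points.
\item If $r\leq\rho_tn^d-(C+2)n^{d-1/2}$, then the corank of $\MM_t$ is greater than $\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
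(1) The corank is at least $\kappa$, so it suffices to find one system for which it is at most $\kappa$. Assume that the points are the first $\kappa$ coordinate points. Take all monomials of degree $d$ that are divisible by one of $x_1,\ldots,x_\kappa$, except $x_1^d,\ldots,x_\kappa^d$. There are at most $\kappa n^{d-1}\leq n^{d-1/2}$ of them. Let the remaining forms be generic in $x_{\kappa+1},\ldots,x_n$. By Theorem \ref{thm:A}(2) they generate all forms of degree $t$ in these variables. So $B_t$ is spanned by $x_1^t,\ldots,x_\kappa^t$.

(2) By Theorem \ref{thm:A}(1), $r+\kappa+1$ generic forms are $t$-regular. By Lemma \ref{lem:regular}(3), the corank of $\MM_t$ exceeds $\kappa$ for $r$ generic forms. By semicontinuity it exceeds $\kappa$ for any $r$ forms.
\end{proof}

We end with two examples.

\begin{exmp}[Quadrics]
For $d=2$ we have $Z_t=p^{t/2}\mathrm{He}_t(p^{-1/2})$, where $\mathrm{He}_t$ is the monic Hermite polynomial. So $\rho_t=1/(2\xi_t^2)$, where $\xi_t$ is the largest root of $\mathrm{He}_t$:
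$$\begin{array}{c|cccccc}
t&2&3&4&5&6&7\\ \hline
\rho_t&1/2&1/6&0.0918&0.0613&0.0452&0.0356
\end{array}$$
Take $r=\lfloor n^2/20\rfloor$ with $n$ large. Generic quadrics then have only Koszul syzygies up to degree $5$, and they generate all forms of degree $6$. If they are constrained to vanish at a given point, then $\MM_6$ is the first Macaulay matrix of corank one, and its cokernel gives the coordinates of the point. Lazard's bound would require $\MM_{n+1}$.
\end{exmp}

\begin{exmp}[Bilinear systems]
Consider $r\sim p\,n_1n_2$ generic bilinear forms on $\PP^{n_1-1}\times\PP^{n_2-1}$. Here
$$Z_{(a,b)}(p)=\sum_j(-p)^j\,j!\binom aj\binom bj.$$
In bidegree $(2,2)$, where the first Koszul syzygies occur, this is $1-4p+2p^2$. Let $n_1$ and $n_2$ be large. If $p<1-1/\sqrt2$, then by Theorem \ref{thm:C} the Macaulay matrix $\MM_{(2,2)}$ has corank exactly
$$\binom{n_1+1}{2}\binom{n_2+1}{2}-rn_1n_2+\binom r2.$$
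If $p>1-1/\sqrt2$, then it is surjective.
\end{exmp}

\end{document}
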